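\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dsat}{d_{\mathrm{sat}}}
\newcommand{\udim}{\overline{\dim}_{\mathrm M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The density of the $(\alpha,\beta)$-superprocess]{A short proof of the dichotomy for the density of the $(\alpha,\beta)$-superprocess}
\author{Claude}
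\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_t(x)$ be the density of the $(\alpha,\beta)$-superprocess in $\R^d$, where $\alpha\in(0,2)$ and $\beta<\alpha/d$. Hughes proved a dichotomy for $\mu(X_t)=\int X_t(x)\mu(dx)$. If $\beta\le\alpha/(d-s+\alpha)$ and the support of $\mu$ has positive $s$-dimensional Hausdorff measure, then $\mu(X_t)>0$ almost surely on survival. If $\beta>\alpha/(d-s+\alpha)$ and $\mu$ satisfies a lower density bound of order $s$, this fails, and the probability that $\mu(X_t)>0$ decays in space like a power.

We give a short proof of both halves. The first, including the critical case, comes from averaging two lower bounds for the dual equation $\partial_tu=\Delta_\alpha u-u^{1+\beta}$. The second is an induction in which time is doubled at each step and the barrier is the heat kernel itself. We also recover Hughes's theorems on strict positivity and on initial traces. The arguments remove the logarithm from the known upper bound, show that the dichotomy is governed by upper Minkowski dimension, and give strict positivity in all dimensions.
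\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix $d\in\N$, $\alpha\in(0,2)$ and $\beta\in(0,1]$. Let $\Delta_\alpha=-(-\Delta)^{\alpha/2}$, with semigroup $S_t$ and heat kernel $p_t$. We write $\cM_F$ for the finite measures on $\R^d$ with the weak topology, and $\cB_b^+$ for the bounded non-negative Borel functions. An integrable function is identified with the measure having that density. On $Q=(0,\infty)\times\R^d$ we consider the equation
\begin{equation}\label{pde}
\partial_tu=\Delta_\alpha u-u^{1+\beta},
\end{equation}
whose integral form with initial value $\phi$ is
\begin{equation}\label{int}
u_t=S_t\phi-\int_0^tS_{t-r}\big(u_r^{1+\beta}\big)\,dr .
\end{equation}
For $\phi\in\cB_b^+$, equation \eqref{int} has a unique non-negative solution $u^\phi$. The $(\alpha,\beta)$-superprocess is the c\`adl\`ag $\cM_F$-valued Markov process $X$ with
\begin{equation}\label{lap}
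E_{X_0}\big(e^{-X_t(\phi)}\big)=e^{-X_0(u_t^\phi)} .
\end{equation}
Its canonical measures $\N_x$, $x\in\R^d$, satisfy $\N_x(X_t\ne0)=U_t:=(\beta t)^{-1/\beta}$.

\medskip
\noindent\textbf{Assumption.} Throughout, $\beta<\alpha/d$. Equivalently, $\gamma:=\frac1\beta-\frac d\alpha>0$.
\medskip

In this range $X_t$ is absolutely continuous \cite{F}. With $B(x,r)$ denoting the closed ball, we follow Hughes \cite{H} and put
\[
X_t(x)=\liminf_{\epsilon\downarrow0}\frac{X_t(B(x,\epsilon))}{|B(x,\epsilon)|},\qquad \mu(X_t)=\int X_t(x)\,\mu(dx)\quad(\mu\in\cM_F).
\]
Equation \eqref{int} also has a unique non-negative solution $u^\mu$ with initial value $\mu\in\cM_F$, and
\begin{equation}\label{uinf}
u_t^{\infty\mu}(x):=\lim_{\lambda\to\infty}u_t^{\lambda\mu}(x)=\N_x(\mu(X_t)>0).
\end{equation}
Both facts are proved in Section~\ref{s_prelim}. We call $u^{\infty\mu}$ \emph{flat} if it equals $U_t$. This says that $\mu(X_t)>0$ almost surely on survival. The question of which $\mu$ have this property starts from two results, neither of which is used below.

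\medskip
\noindent\textbf{Theorem A.} [Evans, Perkins \cite{EP}; Li, Zhou \cite{LZ}] \emph{For $t>0$, almost surely on $\{X_t\neq0\}$, every non-empty open set has positive $X_t$-measure.}

\medskip
\noindent\textbf{Theorem B.} [Chen, V\'eron, Wang \cite{CVW}; Chen, V\'eron \cite{CV}] \emph{If $\beta\le\frac{\alpha}{d+\alpha}$, then $u^{\infty\delta_0}$ is flat. Otherwise}
\[
\frac{c}{1+|x|^{d+\alpha}}\le u_1^{\infty\delta_0}(x)\le\frac{C\log(2+|x|)}{1+|x|^{d+\alpha}}.
\]

Hughes \cite{H} strengthened the first part of Theorem B and found the dichotomy that lies between the two theorems. Our aim is to prove his results more simply. We state them in the slightly stronger form that the proofs give. The first contains \cite[Theorem 1.4]{H}, which assumes $d=1$ and $\alpha>1+\beta$ so that the density is continuous.

\begin{theorem}\label{t_pos}
Let $\beta<\frac{\alpha}{d+\alpha}$ and $t>0$. Under $P_{X_0}$ and under $\N_x$, almost surely on $\{X_t\ne0\}$, we have $\inf_{y\in B}X_t(y)>0$ for every ball $B$.
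\end{theorem}

We turn to the dichotomy, which is the main result. For $s\in[0,d]$ set
\[
\beta^*(\alpha,s)=\frac{\alpha}{d-s+\alpha},\qquad \dsat=\Big(d+\alpha-\frac\alpha\beta\Big)\vee0 .
\]
The conditions $\beta\le\beta^*(\alpha,s)$, $s\ge\dsat$ and $\gamma+\frac s\alpha\ge1$ are equivalent. Two density conditions on a measure $\mu$ appear in \cite{H}:
\begin{itemize}
\item[] (F1)-$s$: \ $\mu(B(x,r))\le\overline Cr^s$ for all $x\in\R^d$ and $r>0$;
\item[] (F2)-$s$: \ $\mu(B(x,r))\ge\underline Cr^s$ for all $x\in\supp\mu$ and $0<r\le1$, where $\underline C>0$.
\end{itemize}
A set is \emph{$r$-separated} if distinct points in it are more than $r$ apart. For bounded $A\subset\R^d$, let $N(A,r)$ be the largest size of an $r$-separated subset of $A$. Hausdorff measure is denoted by $\cH^s$.

\begin{theorem}\label{t_flat}
Let $s\in[0,d]$, $\beta\le\beta^*(\alpha,s)$ and $\mu\in\cM_F$. Suppose that $\cH^s(\supp\mu)>0$, or that $\supp\mu$ contains the support of a non-zero measure satisfying \textup{(F1)-$s$}, or more generally that
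\begin{equation}\label{large}
\limsup_{r\downarrow0}\,r^sN(A,r)>0\quad\text{for some bounded }A\subset\supp\mu .
\end{equation}
Then for every $t>0$ we have $u_t^{\infty\mu}=U_t$, and $\mu(X_t)>0$ almost surely on $\{X_t\neq0\}$ under $P_{X_0}$ and under $\N_x$.
\end{theorem}

\begin{theorem}\label{t_nonflat}
Let $s\in[0,d]$ and $\beta>\beta^*(\alpha,s)$. Let $\mu\in\cM_F$ satisfy \textup{(F2)-$s$} and have compact support $\cS$. Let $\nu\in\cM_F$ be non-zero with $\supp\nu\subset\cS$, for instance $\nu=\mu$.

\noindent\textup{(a)} For all $t>0$, $x\in\R^d$ and $X_0\ne0$, the event $\{\nu(X_t)=0,\ X_t\ne0\}$ has positive measure under $\N_x$ and under $P_{X_0}$.

\noindent\textup{(b)} There are $c,C>0$ such that, for all $(t,x)\in Q$,
\[
\frac{c\,t^{-1/\beta}}{1+[t^{-1/\alpha}d(x,\supp\nu)]^{d+\alpha}}\le\N_x(\nu(X_t)>0)\le\frac{C\,t^{-1/\beta}(1\vee t^{-s/\alpha})}{1+[t^{-1/\alpha}d(x,\cS)]^{d+\alpha}} .
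\]
In particular, for each $\rho>0$, $\N_x(\nu(X_t)>0)\to0$ uniformly on $\{d(x,\cS)\ge\rho\}$ as $t\downarrow0$.

\noindent\textup{(c)} If $\mu$ also satisfies \textup{(F1)-$s$}, then for $0<t\le1$ and $x\in\R^d$,
\[
\N_x(\mu(X_t)>0)\ge\frac{c\,t^{-1/\beta-s/\alpha}}{1+[t^{-1/\alpha}(d(x,\cS)+\diam\cS)]^{d+\alpha}} .
\]
\end{theorem}

These two theorems contain Theorems 1.8, 1.9 and 1.10 of \cite{H}. The upper bound there has an extra factor $\log(e+t^{-1/\alpha}d(x,\cS))$. Taking $\mu=\delta_0$ shows that the logarithm in Theorem B is not needed either. Condition \eqref{large} also identifies the relevant notion of dimension. Write $\udim A=\limsup_{r\downarrow0}\log N(A,r)/\log(1/r)$ for the upper Minkowski dimension.

\begin{corollary}\label{c_dim}
Let $\nu\in\cM_F$ be non-zero with compact support $\cS$. Then $u^{\infty\nu}$ is flat if $\udim\cS>\dsat$, and is not flat if $\udim\cS<\dsat$.
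\end{corollary}

\begin{remark}
It is asked in \cite{H} whether non-flatness extends to all compact supports of Hausdorff dimension below $\dsat$. For $0<\dsat<d$ it does not. The compact set $(\{0\}\cup\{1/\log n:n\ge2\})^d$ is countable and has upper Minkowski dimension $d$.
\end{remark}

The last result concerns initial traces. A continuous $u:Q\to[0,\infty)$ is a \emph{weak solution} of \eqref{pde} if
\begin{equation}\label{weak}
\int_Q\big[u\,(-\partial_t\xi-\Delta_\alpha\xi)+u^{1+\beta}\xi\big]\,dx\,dt=0\qquad\text{for all }\xi\in C_c^{1,2}(Q).
\end{equation}
Its \emph{singular set} consists of the points $z$ such that $\int_{B(z,\rho)}u_t\,dx\to\infty$ as $t\downarrow0$, for every $\rho>0$. It has \emph{initial trace} $(\cS,\nu)$ if its singular set is $\cS$ and $u_t\,dx$ converges vaguely on $\cS^c$ to the Radon measure $\nu$. Let $\cU$ be the class of functions with $0\le u_t\le U_t$ for all $t>0$. The following is \cite[Theorem 1.14]{H}.

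\begin{theorem}\label{t_trace}
\textup{(a)} Let $\cS$ be closed with $\cH^{\dsat}(\cS)>0$. The only weak solution in $\cU$ whose singular set contains $\cS$ is $U_t$. Hence, if $\cS\neq\R^d$, no weak solution in $\cU$ has initial trace $(\cS,\nu)$, whatever $\nu$ is.

\noindent\textup{(b)} If $\mu\in\cM_F$ has compact support $\cS$ and satisfies \textup{(F2)-$s$} with $s<\dsat$, then $u^{\infty\mu}$ is a weak solution with initial trace $(\cS,0)$.
\end{theorem}

We now compare the proofs with those of \cite{H}, which are the only earlier ones we know of.

\emph{Flatness.} The argument in \cite{H} uses a Feynman--Kac formula, Frostman's lemma and Theorem A, and treats the critical case separately by martingale convergence. Here a one-line consequence of \eqref{int} gives $u_t^{\infty\mu}\ge cp_1$ at arbitrarily small times. Averaging this with the trivial bound $u^{\infty\mu}\ge u^{\lambda\mu}$ proves flatness in all cases at once. That the heavy tail of $p_t$ drives flatness is already the point of \cite{CVW,H}.

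\emph{Non-flatness.} The barrier in \cite{H} is the convolution of $\mu$ with a logarithmically corrected profile from \cite{CVW}. Checking it requires a pointwise estimate, also from \cite{CVW}, on the fractional Laplacian of that profile. We keep the convolution with $\mu$ and the split into near and far regions. Our profile is the heat kernel run at a faster speed, and we compare only times $t$ and $2t$, so nothing has to be differentiated. Discrete-time iteration of power tails also appears in the work of Cabr\'e and Roquejoffre \cite{CR} on fronts.

\emph{Positivity.} As in \cite{H}, we apply the Borel--Cantelli lemma on a sequence of grids. We apply it to smoothed versions of $X$ just before time $t$. This avoids the H\"older continuity theorem of Fleischmann, Mytnik and Wachtel \cite{FMW}.

No result of \cite{H}, \cite{CVW} or \cite{CV} is assumed. The quoted inputs are the standard facts listed in Sections~\ref{s_kernel} and~\ref{s_cluster}.

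\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{s_prelim} sets up the equation with measure data, the duality with $\mu(X_t)$ and a comparison lemma. Theorems~\ref{t_pos}, \ref{t_flat}, \ref{t_nonflat} and~\ref{t_trace} are proved in Sections~\ref{s_pos}, \ref{s_flat}, \ref{s_nonflat} and~\ref{s_trace} respectively. The proof of the dichotomy does not use Section~\ref{s_pos}.

\section{Preliminaries}\label{s_prelim}

The positive constants $c,C$ may change from line to line.

\subsection{Transition densities}\label{s_kernel}
The kernel $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$ is smooth, symmetric and strictly positive. By \cite[Theorem 2.1]{BG},
\begin{equation}\label{tail}
|x|^{d+\alpha}p_1(x)\ \text{ has a limit in }(0,\infty)\text{ as }|x|\to\infty .
\end{equation}
It follows that
\begin{equation}\label{hk}
\frac{c\,t^{-d/\alpha}}{1+|t^{-1/\alpha}x|^{d+\alpha}}\le p_t(x)\le\frac{C\,t^{-d/\alpha}}{1+|t^{-1/\alpha}x|^{d+\alpha}} .
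\end{equation}
In particular, for each bounded set $A$ there is $c_A>0$ with
\begin{equation}\label{jump}
p_t(x-z)\ge c_A\,t\,p_1(x)\qquad(0<t\le1,\ z\in A,\ x\in\R^d).
\end{equation}
In Sections~\ref{s_pos} and~\ref{s_trace} we also need the gradient bound \cite[Lemma 5]{BJ}
\begin{equation}\label{grad}
|\nabla p_t|\le Ct^{-1/\alpha}p_t .
\end{equation}

\subsection{Canonical measures and clusters}\label{s_cluster}
Write $V_t\phi=u_t^\phi$ for $\phi\in\cB_b^+$. The operators $V_t$ form a semigroup. We use the following facts; see \cite{D,L} for (X1) and (X2).
\begin{itemize}
\item[(X1)] $\N_x(1-e^{-X_t(\phi)})=V_t\phi(x)$, \ $\N_x(X_t(\phi))=S_t\phi(x)$, \ and $\N_x(X_t\neq0)=U_t$. The measure $\N_x$ is the translate of $\N_0$ by $x$.
\item[(X2)] Under $P_{X_0}$, $X_t$ is distributed as the sum of the points (\emph{clusters}) of a Poisson process on $\cM_F$ with the finite intensity $\int X_0(dx)\,\N_x(X_t\in\cdot\,,\,X_t\ne0)$.
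\item[(X3)] For fixed $t>0$, $P_{X_0}$-almost surely, $X_t$ is absolutely continuous \cite{F} and $X_{t-}=X_t$ (see \cite[Lemma 1.6]{FMW}; the paths are continuous if $\beta=1$).
\end{itemize}
In (X2) there is exactly one cluster with positive probability. So any $P_{\delta_x}$-almost sure property of $X_t$ holds $\N_x$-a.e.\ on $\{X_t\neq0\}$. By (X1), $V_t$ preserves order and
\begin{equation}\label{V}
V_t\phi\le U_t\wedge S_t\phi,\qquad |V_t\phi-V_t\psi|\le S_t|\phi-\psi| .
\end{equation}

A \emph{mild solution} is a family $(u_t)_{t>0}$ in $\cB_b^+$ with $u_{t+r}=V_tu_r$ for all $t,r>0$. It is continuous on $Q$ by \eqref{int}, and $u_t\le\inf_{r<t}U_{t-r}=U_t$ by \eqref{V}. By (X1) and monotone convergence, an increasing limit of mild solutions is a mild solution.

\subsection{The equation with measure data}
Every lower bound in this paper comes from the next lemma. It is a convenient form of the two-sided bound in \cite[Theorem 1.1]{CVW}.

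\begin{lemma}\label{l_lin}
Let $u\geq0$ solve \eqref{int} with initial value $\mu\in\cM_F$. Then
\[
(1-I_t(\mu))\,S_t\mu\le u_t\le S_t\mu,\qquad\text{where}\quad I_t(\mu):=\int_0^t\|S_r\mu\|_\infty^\beta\,dr\le C_0\,(\mu(1)\,t^\gamma)^\beta .
\]
\end{lemma}

\begin{proof}
The upper bound is clear from \eqref{int}. It gives $S_{t-r}(u_r^{1+\beta})\le\|S_r\mu\|_\infty^\beta S_t\mu$, and hence the lower bound. Finally, $\|S_r\mu\|_\infty\le C\mu(1)r^{-d/\alpha}$ and $1-d\beta/\alpha=\beta\gamma>0$.
\end{proof}

Thus $u_r$ is bounded for $r>0$, and restarting \eqref{int} at time $r$ shows that $u$ is a mild solution. Also $\|u_r-S_r\mu\|_1\le C_0\mu(1)^{1+\beta}r^{\beta\gamma}$, so $u_r\to\mu$ weakly as $r\downarrow0$. The next statement is known (see \cite{F,CVW}), and we include its proof for completeness.

\begin{lemma}\label{l_stab}
For $\mu\in\cM_F$, equation \eqref{int} has exactly one non-negative solution $u^\mu$. If $\mu_n\to\mu$ weakly, then $u_t^{\mu_n}\to u_t^\mu$ uniformly for each $t>0$.
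\end{lemma}

\begin{proof}
Let $u,v$ be solutions whose initial values $\mu,\nu$ have mass at most $M$. For $r\le t/2$, \eqref{V} and \eqref{hk} give
\[
\|u_t-v_t\|_\infty\le Ct^{-d/\alpha}\|u_r-v_r\|_1\le Ct^{-d/\alpha}\big(\|S_r\mu-S_r\nu\|_1+M^{1+\beta}r^{\beta\gamma}\big).
\]
If $\mu_n\to\mu$ weakly, then $S_r\mu_n\to S_r\mu$ in $L^1$ by Scheff\'e's lemma. Since $r$ is arbitrarily small, uniqueness and continuity follow. For the same reason $u^n_t=V_t(S_{1/n}\mu)$ is uniformly Cauchy in $n$ for each $t$. Its limit solves \eqref{int} by dominated convergence, because $S_{t-r}((u_r^n)^{1+\beta})\le Cr^{-d\beta/\alpha}t^{-d/\alpha}$.
\end{proof}

\subsection{The density and $\mu(X_t)$}

\begin{lemma}\label{l_dual}
For $\mu\in\cM_F$ and $t>0$,
\[
\N_x\big(1-e^{-\mu(X_t)}\big)=u_t^\mu(x),\qquad E_{X_0}\big(e^{-\mu(X_t)}\big)=e^{-X_0(u_t^\mu)} .
\]
\end{lemma}

\begin{proof}
Let $\psi_{y,\epsilon}=1_{B(y,\epsilon)}/|B(y,\epsilon)|$. Let $D_y$ be the set of $m\in\cM_F$ for which $m(\psi_{y,\epsilon})$ has a finite limit as $\epsilon\downarrow0$. It is closed under finite sums. By Lebesgue's differentiation theorem and Fubini's theorem,
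\[
\N_z(X_{t/2}\notin D_y)=\N_0(X_{t/2}\notin D_{y-z})=0\quad\text{for a.e. }z .
\]
Since $X_{t/2}$ is absolutely continuous, the Markov property at time $t/2$ and (X2) show that $X_t\in D_y$ almost surely under every $P_{X_0}$. Hence $X_t(\psi_{y,\epsilon})\to X_t(y)$ $\N_x$-a.e., for all $x$ and $y$.

By (X1), Lemma~\ref{l_stab} and bounded convergence on $\{X_t\neq0\}$, we get $\N_x(1-e^{-\theta X_t(y)})=u_t^{\theta\delta_y}(x)$ for $\theta>0$. Divide by $\theta$ and let $\theta\downarrow0$. Lemma~\ref{l_lin} gives
\[
\N_x(X_t(y))=p_t(x-y)=\lim_{\epsilon\downarrow0}\N_x(X_t(\psi_{y,\epsilon})).
\]
By Scheff\'e's lemma, $\N_x|X_t(\psi_{y,\epsilon})-X_t(y)|\to0$, and this quantity is at most $2\|p_t\|_\infty$. Integrating in $y$ shows that $X_t(\mu_\epsilon)\to\mu(X_t)$ in $L^1(\N_x)$, where $\mu_\epsilon=\int\psi_{y,\epsilon}\,\mu(dy)\in\cB_b^+$. As $\mu_\epsilon\to\mu$ weakly, (X1) and Lemma~\ref{l_stab} give the first formula.

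Almost surely every cluster in (X2) lies in $D_y$ for $\mu$-a.e.\ $y$, so $\mu(X_t)$ is the sum of the contributions of the clusters. The second formula is then the exponential formula for Poisson processes.
\end{proof}

Replacing $\mu$ by $\lambda\mu$ and letting $\lambda\uparrow\infty$ proves \eqref{uinf} and shows that $u^{\infty\mu}$ is a mild solution. It also gives
\begin{equation}\label{miss}
\begin{split}
\N_x(\mu(X_t)=0,\ X_t\ne0)&=U_t-u_t^{\infty\mu}(x),\\
P_{X_0}(\mu(X_t)=0,\ X_t\ne0)&=e^{-X_0(u_t^{\infty\mu})}-e^{-X_0(1)U_t}.
\end{split}
\end{equation}

\subsection{Comparison at time zero}
For a Dirac mass, part (b) below is \cite[Theorem C]{CV}. The device of cutting small pieces out of a singular solution goes back at least to \cite{MV}.

\begin{lemma}\label{l_comp}
Let $u$ be a mild solution and $\mu,\nu\in\cM_F$.

\noindent\textup{(a)} If $t_n\to0$, $0\le\phi_n\le u_{t_n}$ and $\phi_n\to\nu$ in $\cM_F$, then $u\ge u^\nu$.

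\noindent\textup{(b)} If the singular set of $u$ contains $\supp\nu$, then $u\ge u^{\infty\nu}$.

\noindent\textup{(c)} The singular set of $u^{\infty\mu}$ contains $\supp\mu$. Hence $u^{\infty\mu}\ge u^{\infty\nu}$ if $\supp\nu\subset\supp\mu$.
\end{lemma}

\begin{proof}
(a) Let $n\to\infty$ in $u_{t+t_n}=V_tu_{t_n}\ge V_t\phi_n$, using Lemma~\ref{l_stab} and the continuity of $u$.

(b) We may assume $\nu\ne0$. Choose finite sums $\nu_n=\sum_ia_{n,i}\delta_{z_{n,i}}$ converging weakly to $\nu$, with $a_{n,i}>0$ and $z_{n,i}\in\supp\nu$. Choose $t_n<1/n$ so that each $m_{n,i}=\int_{B(z_{n,i},1/n)}u_{t_n}\,dx$ is at least $\nu_n(1)$. Then
\[
\phi_n=u_{t_n}\sum_i\frac{a_{n,i}}{m_{n,i}}\,1_{B(z_{n,i},1/n)}\le u_{t_n}.
\]
The measure $\phi_n$ arises from $\nu_n$ by moving mass a distance at most $1/n$, so $\phi_n\to\nu$. By (a), $u\ge u^\nu$. The same holds for $\lambda\nu$, for every $\lambda>0$.

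(c) For every $\lambda>0$ we have $u_t^{\infty\mu}\ge u_t^{\lambda\mu}$, and $u_t^{\lambda\mu}\to\lambda\mu$ weakly as $t\downarrow0$.
\end{proof}

\section{Strict positivity of the density}\label{s_pos}

\begin{proof}[Proof of Theorem~\ref{t_pos}]
The hypothesis says that $\gamma>1$. It suffices to work under $P_{X_0}$ with one open ball $B$. Let $(\cF_r)$ be the filtration of $X$. For large $n$ put
\[
\epsilon_n=2^{-n},\qquad Y_n=S_{\epsilon_n}X_{t-\epsilon_n},\qquad A_n=\{X_{t-\epsilon_n}(p_1)\ge1/n\}.
\]
By (X3), almost surely on $\{X_t\ne0\}$, $Y_n\to X_t$ weakly and $A_n$ occurs for all large $n$. On $A_n$, \eqref{jump} gives $Y_n\ge c2^{-n}/n$ throughout $B$.

Define $\lambda_n$ by $C_0(\lambda_n\epsilon_{n+1}^\gamma)^\beta=n^{-2}$. Lemma~\ref{l_lin} gives
\[
V_{\epsilon_{n+1}}\big(\lambda_np_{\epsilon_{n+1}}(y-\cdot)\big)\ge(1-n^{-2})\lambda_np_{\epsilon_n}(y-\cdot).
\]
By the Markov property and \eqref{lap}, it follows that
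\[
E\big(e^{-\lambda_nY_{n+1}(y)}\mid\cF_{t-\epsilon_n}\big)\le e^{-(1-n^{-2})\lambda_nY_n(y)}.
\]
For $y\in B$, Markov's inequality therefore yields
\[
P_{X_0}\big(A_n,\ Y_{n+1}(y)\le(1-2n^{-2})Y_n(y)\big)\le E_{X_0}\big(1_{A_n}e^{-n^{-2}\lambda_nY_n(y)}\big)\le\exp\big(-c\,n^{-3-2/\beta}2^{(\gamma-1)n}\big).
\]
Take a net in $B$ with mesh $n^{-2}2^{-n/\alpha}$ and at most $Cn^{2d}2^{nd/\alpha}$ points. The last bound is summable over these points and over $n$. So, almost surely on $\{X_t\neq0\}$, we have $Y_{n+1}>(1-2n^{-2})Y_n$ on the $n$th net for all large $n$.

By \eqref{grad}, $\log Y_n$ and $\log Y_{n+1}$ are $C2^{n/\alpha}$-Lipschitz. Hence $\log Y_{n+1}\ge\log Y_n-Cn^{-2}$ on all of $B$ for large $n$. Summing over $n$, we find a random $m>0$ with $Y_n\ge m$ on $B$ for all large $n$. In the weak limit, $X_t(dy)\ge m\,dy$ on $B$. Thus $X_t(y)\ge m$ for every $y\in B$.
\end{proof}

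\section{Almost sure charging when $\beta\le\beta^*(\alpha,s)$}\label{s_flat}

\begin{lemma}\label{l_low}
There is $c=c(\alpha,\beta,d)>0$ such that, for all $\mu\in\cM_F$, all $t>0$ and every finite $t^{1/\alpha}$-separated set $\Gamma\subset\supp\mu$,
\[
u_t^{\infty\mu}(x)\ge c\,t^{-\gamma}\sum_{z\in\Gamma}p_t(x-z).
\]
\end{lemma}

\begin{proof}
Let $\pi=\sum_{z\in\Gamma}\delta_z$. For $r\le t$ the balls $B_z=B(z,r^{1/\alpha}/2)$, $z\in\Gamma$, are disjoint. By \eqref{hk}, $p_r(x-z)\le Cr^{-d/\alpha}\int_{B_z}p_r(x-y)\,dy$. Summing over $z$ gives $\|S_r\pi\|_\infty\le Cr^{-d/\alpha}$. Hence $I_t(\lambda\pi)\le C(\lambda t^\gamma)^\beta$, which equals $\frac12$ for $\lambda=ct^{-\gamma}$ with a suitable $c$. Lemmas~\ref{l_comp}(c) and~\ref{l_lin} now give $u_t^{\infty\mu}\ge u_t^{\lambda\pi}\ge\frac\lambda2S_t\pi$.
\end{proof}

A bounded set $A$ is covered by the balls of radius $r$ centred on a maximal $r$-separated subset. Therefore
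\begin{equation}\label{cover}
\cH^s(A)\le\liminf_{r\downarrow0}\,(2r)^sN(A,r),\qquad\text{and}\qquad\sigma(A)\le\overline Cr^sN(A,r)\ \text{ if $\sigma$ satisfies (F1)-$s$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t_flat}]
By \eqref{cover}, each of the first two hypotheses implies \eqref{large}. Write $u=u^{\infty\mu}$. Since $1-\gamma\le s/\alpha$, Lemma~\ref{l_low} and \eqref{jump} give, for $t\le1$,
\[
u_t\ge c\,t^{1-\gamma}N(A,t^{1/\alpha})\,p_1\ge c\,t^{s/\alpha}N(A,t^{1/\alpha})\,p_1 .
\]
So by \eqref{large} there are $\kappa>0$ and $t_n\to0$ with $u_{t_n}\ge2\kappa p_1$. We also have $u_{t_n}\ge u_{t_n}^{2\lambda\mu}$ for every $\lambda>0$. Averaging these two bounds,
\[
u_{t_n}\ge\kappa p_1+\tfrac12u_{t_n}^{2\lambda\mu},
\]
and the right side converges weakly to $\kappa p_1+\lambda\mu$. Lemmas~\ref{l_comp}(a) and~\ref{l_dual} give, for all $(t,x)\in Q$,
\[
\N_x(\mu(X_t)>0)=u_t(x)\ge\N_x\big(1-e^{-\kappa X_t(p_1)-\lambda\mu(X_t)}\big).
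\]
As $\lambda\to\infty$, the right side increases to
\[
\N_x(\mu(X_t)>0)+\N_x\big(1-e^{-\kappa X_t(p_1)};\ \mu(X_t)=0\big).
\]
The first term is finite, so the second vanishes. Since $p_1>0$ everywhere, this means that $\N_x(\mu(X_t)=0,\ X_t\ne0)=0$. The remaining assertions follow from \eqref{miss}.
\end{proof}

\section{Decay of $\N_x(\mu(X_t)>0)$ when $\beta>\beta^*(\alpha,s)$}\label{s_nonflat}

Let $\mu$ and $\cS$ be as in Theorem~\ref{t_nonflat}, so that $a:=\gamma+\frac s\alpha<1$. Put
\[
g(t)=t^{-\gamma}(1\vee t^{-s/\alpha}).
\]
Then $g(t)\le2^ag(2t)$ for all $t>0$, and $g(t)\to\infty$ as $t\downarrow0$.

\begin{proposition}\label{p_bar}
There are constants $k\geq1$ and $K$ such that $u_t^{\infty\mu}\le Kg(t)\,S_{kt}\mu$ for all $t>0$.
\end{proposition}

\begin{proof}
As $a<1$, we can fix $k\ge1$ with $\frac{k+1}{2k}<2^{-a}$. Let $h_t=g(t)S_{kt}\mu$.

\emph{Far from $\cS$.} By \eqref{tail} and scaling, $p_{k+1}(x)/p_{2k}(x)\to\frac{k+1}{2k}$ as $|x|\to\infty$. So there is $R$ such that $p_{(k+1)t}(x)\le2^{-a}p_{2kt}(x)$ whenever $|x|\ge Rt^{1/\alpha}$. If $d(x,\cS)\ge Rt^{1/\alpha}$, then
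\begin{equation}\label{far}
S_th_t(x)=g(t)\,S_{(k+1)t}\mu(x)\le2^{-a}g(t)\,S_{2kt}\mu(x)\le h_{2t}(x).
\end{equation}

\emph{Near $\cS$.} If $d(x,\cS)<Rt^{1/\alpha}$, choose $z\in\cS$ with $|x-z|<Rt^{1/\alpha}$. By \eqref{hk} and (F2)-$s$,
\[
h_{2t}(x)\ge c\,g(t)\,t^{-d/\alpha}\mu(B(z,t^{1/\alpha}))\ge c\,g(t)\,t^{-d/\alpha}(1\wedge t^{s/\alpha})=c\,t^{-1/\beta}.
\]
So there is $K$, independent of $t$ and $x$, such that at these points
\begin{equation}\label{near}
U_{2t}\le Kh_{2t}(x).
\end{equation}

\emph{Induction.} Fix $\lambda>0$ and let $u=u^{\lambda\mu}$. If $u_t\le Kh_t$ on $\R^d$, then \eqref{V}, \eqref{far} and \eqref{near} give
\[
u_{2t}=V_tu_t\le U_{2t}\wedge KS_th_t\le Kh_{2t}\quad\text{on }\R^d,
\]
where we also used that mild solutions are bounded by $U$. For all sufficiently small $t$ we have $u_t\le\lambda S_t\mu\le C\lambda S_{kt}\mu\le Kh_t$, because $g(t)\to\infty$. Repeated doubling gives $u_t\le Kh_t$ for every $t>0$. Since $K$ does not depend on $\lambda$, we may let $\lambda\to\infty$.
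\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_nonflat}]
(b) By Lemma~\ref{l_comp}(c), $u^{\infty\nu}\le u^{\infty\mu}$. Proposition~\ref{p_bar} and \eqref{hk} then give the upper bound, since $g(t)t^{-d/\alpha}=t^{-1/\beta}(1\vee t^{-s/\alpha})$. For $t\le1$ and $d(x,\cS)\ge\rho$ this bound is at most $Ct^{1-a}\rho^{-d-\alpha}$, which tends to $0$ with $t$. The lower bound is Lemma~\ref{l_low} for $\nu$, with $\Gamma$ consisting of a point of $\supp\nu$ nearest to $x$.

(c) By \eqref{cover}, $\cS$ has a $t^{1/\alpha}$-separated subset with at least $ct^{-s/\alpha}$ points. Each of them is within $d(x,\cS)+\diam\cS$ of $x$. Apply Lemma~\ref{l_low} and \eqref{hk}.

(a) Let $u=u^{\infty\nu}$ and $r=t/2$. By (b), the function $U_r-u_r\ge0$ is strictly positive outside a ball. Hence $\N_x(X_r(U_r-u_r))=S_r(U_r-u_r)(x)>0$ for every $x$. Since $V_rU_r=U_t$, (X1) gives
\[
U_t-u_t(x)=\N_x\big(e^{-X_r(u_r)}-e^{-X_r(U_r)}\big)>0 .
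\]
Now use \eqref{miss}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_dim}]
If $\udim\cS>\dsat$, then \eqref{large} holds with $s=\dsat$, and Theorem~\ref{t_flat} applies. If $\udim\cS<s<\dsat$, we use the construction in \cite[Theorem 2.1]{FFK}. Let $\pi_n$ be counting measure on a maximal $2^{-n}$-separated subset of $\cS$, and put $\mu=\sum_{n\ge0}2^{-ns}\pi_n$. This measure is finite and has support $\cS$. It satisfies (F2)-$s$, since $\mu(B(x,2^{-n}))\ge2^{-ns}$ for $x\in\cS$. So Theorem~\ref{t_nonflat} applies to $\nu$.
\end{proof}

\section{The initial trace problem}\label{s_trace}

It remains to make the usual passage between weak and mild solutions.

\begin{lemma}\label{l_weak}
The weak solutions in $\cU$ are exactly the mild solutions.
\end{lemma}

\begin{proof}
A mild solution is continuous and lies in $\cU$. Given $\xi\in C_c^{1,2}(Q)$, start \eqref{int} at a time before the support of $\xi$. Then \eqref{weak} follows from Fubini's theorem and the identity $\int_r^\infty S_{t-r}(-\partial_t\xi_t-\Delta_\alpha\xi_t)\,dt=\xi_r$.

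Conversely, let $u\in\cU$ be a weak solution and fix $(T,x)\in Q$. In \eqref{weak} take
\[
\xi(r,y)=\chi(r)\,p_{T-r}(x-y)\,\eta(y/n),
\]
where $\chi\in C_c^\infty(0,T)$, and $\eta\in C_c^\infty(\R^d)$ equals $1$ near $0$. The singular integral formula for $\Delta_\alpha$ gives $\|\Delta_\alpha f\|_1\le C\|f\|_{W^{2,1}}$. By \eqref{grad} and the semigroup property, $p_{T-r}$ is bounded in $W^{2,1}$ for $r\in\supp\chi$. Since $u$ is bounded at those times, we may let $n\to\infty$. Using $\partial_tp_t=\Delta_\alpha p_t$, we obtain
\[
\frac{d}{dr}S_{T-r}u_r(x)=-S_{T-r}(u_r^{1+\beta})(x)
\]
in the sense of distributions on $(0,T)$. The function $r\mapsto S_{T-r}u_r(x)$ is continuous on $(0,T]$. Integrating shows that $u_{r+\,\cdot}$ solves \eqref{int} with initial value $u_r$, so $u_T=V_{T-r}u_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_trace}]
(a) Let $u\in\cU$ be a weak solution whose singular set contains $\cS$, and choose $\mu\in\cM_F$ with support $\cS$. By Lemmas~\ref{l_weak} and~\ref{l_comp}(b) and Theorem~\ref{t_flat}, $U_t\ge u_t\ge u_t^{\infty\mu}=U_t$. The singular set of this solution is $\R^d$.

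(b) By Lemma~\ref{l_weak}, $u^{\infty\mu}$ is a weak solution. Its singular set contains $\cS$ by Lemma~\ref{l_comp}(c). By Theorem~\ref{t_nonflat}(b), it tends to $0$ locally uniformly on $\cS^c$ as $t\downarrow0$.
\end{proof}

\end{document}
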